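\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hh}{^{\rm H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The CRB--Rate Region of Integrated Sensing and Communications With Delay--Doppler Spread Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A waveform for integrated sensing and communications (ISAC) has to be random to carry data, while the radar wants its ambiguity function to have no sidelobes. The resulting tradeoff between the Cram\'er--Rao bound (CRB) and the rate has been studied for targets without delay--Doppler spread, for which sensing constrains a fixed number of waveform statistics. This paper treats spread targets, for which that number grows in proportion to the block length.

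For a target of small spread $\kappa$ and a link with a single, possibly fading, gain, we determine the whole boundary of the CRB--rate region, over all input distributions, to within $O(\kappa^{11/10})$ nats per channel use. The error is uniform in the block length, the scattering function and both signal-to-noise ratios (SNRs). The rate loss, whose scale is $\kappa$, is given by reverse water-filling over the ambiguity plane. We also determine the capacity under an arbitrary mean-square sidelobe mask. For isotropically fading multi-antenna and dispersive links, the same formulas hold at high SNR.

With $M$ antennas, block length $T$ and scattering support $\Lambda$, sensing-optimal waveforms have exactly $M-M^2|\Lambda-\Lambda|/(2T)$ communication degrees of freedom. For one antenna and a large rectangular support this is $1-2\kappa$. The converse rests on a small-ball inequality for linearly many Gaussian quadratic forms. Achievability uses a flow that deforms Gaussian noise into a waveform with prescribed ambiguity function.
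\end{abstract}

\begin{IEEEkeywords}
Integrated sensing and communications, CRB--rate region, ambiguity function, deterministic-random tradeoff, underspread channels.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Related Works}
\IEEEPARstart{W}{hen} one signal serves both a radar and a data link, the sensing error acts as a cost on the channel input, and the limits of the system are those of channel coding under this cost \cite{akwc}. Xiong \emph{et al.} \cite{xiong} studied the problem for multi-antenna Gaussian channels, with the Miller--Chang CRB \cite{mc} as the cost. They analyzed the sensing-optimal corner $P_{\rm SC}$ and the communication-optimal corner $P_{\rm CS}$ of the CRB--rate region. They showed that fixing the sample covariance of $M$ antennas over $T$ symbols costs $M^2/(2T)$ degrees of freedom (DoFs), an instance of what they called the deterministic-random tradeoff (DRT). They left open the boundary between the corners.

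Later work gave optimality conditions for the input \cite{wwc}, discreteness of the optimal energy distribution for one antenna \cite{wang}, and a geometric analysis of sensing-optimal codewords \cite{du}. The closest result to ours is due to Khan \cite{khan}. For a fixed channel and a fixed number of antennas, he found the $1/T$ term of the boundary as $T\to\infty$, as a divergence between Gaussian laws minimized by a water-filling rule. In all these works the radar sees the waveform only through its $M\times M$ sample covariance.

A radar that measures range and velocity sees much more, namely the ambiguity function on a whole zone of the delay--Doppler plane. For waveforms that carry no data, it is well understood how large a zone can be cleared of sidelobes \cite{ph,ye} and which spread targets can be identified \cite{kp}. For waveforms that carry data, the literature compares modulation bases \cite{ofdm,aper}, optimizes the constellation of an OFDM system \cite{yjc}, or designs particular block-level schemes \cite{acfk}. To our knowledge, it does not give the best tradeoff over all waveforms for a delay--Doppler spread target. In particular, it does not say how much information a waveform with a clear ambiguity zone can carry.

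The methods used for the sample covariance do not extend to this question. The sensing-optimal set is no longer a Stiefel manifold. It is an intersection of quadrics, possibly singular, with no useful transitive symmetry. The number of quadrics is proportional to the dimension, so limit theorems for a fixed number of statistics do not apply either.

\subsection{Contribution of This Paper}
Let the target occupy at most $a$ delay bins and $b$ Doppler bins, and let $\kappa=ab/T$ be its spread. Our results hold for all $\kappa$ below a constant depending only on $M$, however large $a$, $b$ and $T$ are.
\begin{itemize}
\item We determine the capacity under any mean-square mask on the ambiguity function (Theorem~\ref{thm:mask}).
\item We determine the whole CRB--rate boundary for any scattering function (Theorem~\ref{thm:main}), and solve it by reverse water-filling (Corollary~\ref{cor:wf}). In our model the CRB equals the minimum mean squared error (MMSE), so this is also the capacity--distortion function.
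\item We obtain the rate at $P_{\rm SC}$ at every SNR and its exact DoFs (Corollaries~\ref{cor:psc} and~\ref{cor:high}). The DoF loss is governed by the difference set of the scattering support.
\end{itemize}
The first two results, and the rate at $P_{\rm SC}$, have error $O(\kappa^{11/10})$ at every SNR when the link has a single gain. For other isotropic links they give two-sided bounds whose main terms meet at high SNR.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:disc} discusses them and their limitations, Section~\ref{sec:case} works out an example, and Section~\ref{sec:conc} concludes. The proofs are in the Appendices.

\subsection*{Notations}
We write $|\cdot|$ for the Euclidean norm of a vector, the Frobenius norm of a matrix and the size of a set. The operator norm is $\|\cdot\|$ and the Schatten norms are $\|\cdot\|_p$. For Hermitian matrices, $\ip AB=\tr AB$. The law $\mathcal{CN}(0,I_n)$ is denoted by $\gamma$, and $Z,Z'$ are samples of it, independent of everything else. Relative entropy is $D(\cdot\|\cdot)$, differential entropy is $h(\cdot)$, and logarithms are natural. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $M$ unless we say otherwise.

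\section{System Model and Performance Metrics}\label{sec:model}
\subsection{System Model}
In each block the transmitter sends $X=(X_1,\dots,X_M)\in\CC^M\otimes\CC^T=\CC^n$, where $n=MT$. An input distribution is \emph{admissible} if $\E|X|^2=n$. For $\lambda=(k,l)\in\mathbb Z_T^2$, the delay--Doppler shift on $\CC^T$ is
$(S_\lambda u)(t)=e^{2\pi\imath lt/T}u(t-k)$.
The communication and sensing receivers observe
\begin{equation}
Y_{\rm c}=HX+Z_{\rm c},\qquad
Y_{\rm s}=\sum_{i=1}^M\sum_{s\in\Lambda}h_{i,s}S_sX_i+Z_{\rm s},
\end{equation}
where the noises are white Gaussian with variances $1$ and $\sigma_{\rm s}^2$. The \emph{scattering support} $\Lambda$ is any nonempty subset of $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. The gains $h_{i,s}\sim\mathcal{CN}(0,p_s)$ are independent, and $p_s>0$ is the scattering function. The sensing receiver knows $X$ and estimates the gains. Several sensing antennas would only multiply its error by their number. The case $a=b=1$ is the target response matrix problem of \cite{xiong}.

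The matrix $H$ has $n$ columns and is known only to the communication receiver. Both $H$ and the gains are drawn independently in each block. Let $\rho_-\le\rho_+$ be the extreme eigenvalues of $H\hh H$, and put $\tau_\pm=\rho_\pm/(1+\rho_\pm)$. We assume that $\E\log(1+\rho_+)<\infty$ and that the link is \emph{isotropic}, meaning that $\E(I+H\hh H)^{-1}$ is a multiple of $I$. By Schur's lemma, this includes spatially white Rayleigh fading with uncorrelated delay--Doppler scattering.

We call the link \emph{scalar} if $\rho_-=\rho_+=:\rho$, and then write $\tau=\rho/(1+\rho)$. Scalar links include the additive white Gaussian noise channel and every flat block-fading link with one transmit antenna.

\subsection{S\&C Performance Metrics}
The rate of an input is $T^{-1}I(X;Y_{\rm c}|H)$, and we put $R_{\max}=T^{-1}\E\log\det(I+H\hh H)$. The Bayesian Fisher information matrix of the gains is
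\[
J(x)=\diag(1/p_s)+\sigma_{\rm s}^{-2}\big[(S_sx_i)\hh S_{s'}x_{i'}\big]_{(i,s),(i',s')}.
\]
As in \cite{xiong}, the sensing metric is $\epsilon=\E\tr J(X)^{-1}$. The model is linear and Gaussian given $X$, so $\epsilon$ is the MMSE. We also allow $p_s=\infty$, which gives the classical CRB, with $\tr J^{-1}=\infty$ for singular $J$. The boundary of the CRB--rate region is
\[
R(\epsilon)=\sup\{T^{-1}I(X;Y_{\rm c}|H):\ X\text{ admissible},\ \E\tr J(X)^{-1}\le\epsilon\}.
\]

The \emph{ambiguity zone} $\cD=\{(k,l):|k|<a,\ |l|<b\}$ contains $\Lambda-\Lambda$. The normalized sidelobe level at $\lambda\in\cD$ is
\[
\xi_\lambda(x)=\frac1{M^2T}\sum_{i,i'}\big|x_i\hh S_\lambda x_{i'}-T\,1\{i=i',\lambda=0\}\big|^2 .
\]
White Gaussian signalling has $\E\xi_\lambda=1$. A \emph{mask} is a function $\delta:\cD\to[0,1]$ with $\delta_{-\lambda}=\delta_\lambda$. We write $R_{\rm mask}(\delta)$ for the supremum of the rate over admissible inputs with $\E\xi_\lambda(X)\le\delta_\lambda$ for all $\lambda\in\cD$.

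\section{Main Results}\label{sec:results}
\subsection{Reduction to the Ambiguity Function}
We first express the rate through a divergence. For $0\le\tau<1$ let $D_\tau(X)$ be the relative entropy of the law of $\sqrt\tau X+\sqrt{1-\tau}Z$ with respect to $\gamma$.

\begin{proposition}[Rate Loss]\label{prop:rate}
Every admissible input satisfies
\[
R_{\max}-T^{-1}\E D_{\tau_+}(X)\le T^{-1}I(X;Y_{\rm c}|H)\le R_{\max}-T^{-1}\E D_{\tau_-}(X).
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:prelim}.\end{IEEEproof}

Next we turn to the CRB. Let $\cH$ be the real space of Hermitian matrices in the span of $\{E\otimes S_\lambda:E\in\CC^{M\times M},\lambda\in\cD\}$. Its dimension is $K=M^2(2a-1)(2b-1)$. Fix an orthonormal basis $A_1,\dots,A_K$ in which each element involves a single pair $\{\lambda,-\lambda\}$. The indices that share a pair form a \emph{class}. For an even function on $\cD$, such as $\delta$, we write $\delta_j$ for its value on the pair of $A_j$. Put
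\[
q_j(x)=x\hh A_jx-\tr A_j,\qquad Q(x)=\sum_jq_j(x)A_j .
\]
Thus $Q(x)$ is the orthogonal projection of $xx\hh-I$ on $\cH$, and $\xi_\lambda$ is the average of $q_j^2$ over the class of $\lambda$. Define
\begin{equation}\label{eq:w}
g=\frac T{\sigma_{\rm s}^2},\quad m_s=\frac1{1/p_s+g},\quad
\epsilon_{\min}=M\sum_{s\in\Lambda}m_s,\quad
w_\lambda=\frac{g^2}{2T}\sum_{s-s'=\lambda}m_sm_{s'}(m_s+m_{s'}).
\end{equation}
The weight $w_\lambda$ is positive exactly on $\Lambda-\Lambda$. Let $\ip{\cdot}{\cdot}_w$ be the form on $\cH$ that has matrix $\diag(w_j)$ in our basis, and let $|\cdot|_w$ be its seminorm.

\begin{proposition}[CRB Structure]\label{prop:crb}
There is a function $\Psi\ge0$ such that $\epsilon=\epsilon_{\min}+\E\Psi(X)$ for every admissible input. It vanishes exactly when $\xi_\lambda(x)=0$ on $\Lambda-\Lambda$. For $0<\theta<1$,
\begin{align}
\Psi(x)&\le|Q(x)|_w^2/(1-\theta)&&\text{if }\|Q(x)\|\le\theta,\label{eq:psiup}\\
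\Psi(x)&\ge(2-\theta)\ip{Q'}{Q(x)}_w-|Q'|_w^2&&\text{for all $x$ and all $Q'\in\cH$ with }\|Q'\|\le\theta.\label{eq:psilow}
\end{align}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:crb}.\end{IEEEproof}

\subsection{Capacity Under a Sidelobe Mask}
The converse depends on the following inequality, which uses no time--frequency structure. It says that Gaussian quadratic forms cannot concentrate much more than independent standard normal variables, at any scale.

\begin{proposition}[Small-Ball Inequality]\label{prop:ball}
Let $A_1,\dots,A_K$ be any orthonormal Hermitian matrices with $\sum_jA_j^2\preceq\chi I$, where $\chi<1/2$. For all $\beta_j\ge0$ and all real $c_j$,
\[
\E\exp\Big(-\frac12\sum_j\beta_j(Z\hh A_jZ-c_j)^2\Big)\le\prod_j\big(1+(1-2\chi)\beta_j\big)^{-1/2}.
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

For linear forms, bounds of this type follow from the Brascamp--Lieb inequality \cite{rv}. Our proof is a matrix version of Barthe's transport argument \cite{barthe}. The Fourier integral from which it starts was analyzed by Barvinok and Rudelson \cite{br}, under the stronger condition that $\chi K$ is small.

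Define the loss per real constraint and the total loss by
\begin{equation}\label{eq:ell}
\ell_\tau(\delta)=\tfrac12(v-1-\log v),\quad v=1-(1-\delta)\tau^2,\qquad
L_\pm(\delta)=\frac{M^2}T\sum_{\lambda\in\cD}\E\,\ell_{\tau_\pm}(\delta_\lambda).
\end{equation}

\begin{theorem}[Sidelobe-Limited Capacity]\label{thm:mask}
There are $\kappa_0>0$ and $C$, depending only on $M$, such that for $\kappa\le\kappa_0$ and every mask $\delta$,
\[
R_{\max}-L_+(\delta)-C\kappa^{11/10}\le R_{\rm mask}(\delta)\le R_{\max}-L_-(\delta)-\frac K{2T}\log\Big(1-\frac{2K}n\Big).
\]
The last term is $O(\kappa^2)$, and the upper bound holds whenever $2K<n$. The input that gives the lower bound does not depend on the link.
\end{theorem}
\begin{IEEEproof}
Combine Proposition~\ref{prop:rate} with Lemma~\ref{lem:conv} (Appendix~\ref{app:conv}), taking $\Xi=0$, and with Lemma~\ref{lem:ach} (Appendix~\ref{app:ach}).
\end{IEEEproof}

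\subsection{The CRB--Rate Region}
For $\Delta\ge0$ let
\begin{equation}\label{eq:prog}
L^\star_\pm(\Delta)=\min\Big\{L_\pm(\delta):\ \delta\text{ a mask},\ M^2\sum_{\lambda\in\cD}w_\lambda\delta_\lambda\le\Delta\Big\}.
\end{equation}
This is a separable convex program. For scalar links $L^\star_+=L^\star_-=:L^\star$.

\begin{theorem}[CRB--Rate Boundary]\label{thm:main}
There are $\kappa_0>0$ and $C$, depending only on $M$, such that for $\kappa\le\kappa_0$ and all $\Delta\ge0$,
\[
R_{\max}-L_+^\star(\Delta)-C\kappa^{11/10}\le R(\epsilon_{\min}+\Delta)\le R_{\max}-L_-^\star(\Delta)+C\kappa^{11/10}.
\]
In particular, every scalar link satisfies
\begin{equation}\label{eq:main}
\big|R(\epsilon_{\min}+\Delta)-M\,\E\log(1+\rho)+L^\star(\Delta)\big|\le C\kappa^{11/10}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

\begin{corollary}[Reverse Water-Filling]\label{cor:wf}
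For a scalar link with constant SNR $\rho>0$ and $0<\Delta\le M^2\sum_\lambda w_\lambda$, the optimal mask in \eqref{eq:prog} is
\[
\delta_\lambda=\Big[1-\frac{\nu w_\lambda}{\tau^2(1+\nu w_\lambda)}\Big]^+,
\]
where $\nu\ge0$ makes the constraint tight. A sidelobe is removed completely exactly when $\nu w_\lambda\ge\rho^2/(1+2\rho)$.
\end{corollary}
\begin{IEEEproof}
Since $\ell_\tau'(\delta)=-\tau^2(1/v-1)/2$, the optimality conditions give $1/v_\lambda=1+\nu w_\lambda$ wherever $\delta_\lambda>0$, and $1/v_\lambda\le1+\nu w_\lambda$ elsewhere.
\end{IEEEproof}

\subsection{The Point $P_{\rm SC}$ and the High-SNR Regime}
Let $R_{\rm SC}=R(\epsilon_{\min})$. By Proposition~\ref{prop:crb}, this is the capacity of waveforms whose ambiguity function is ideal on $\Lambda-\Lambda$.

\begin{corollary}[Sensing-Limited Capacity]\label{cor:psc}
For $\kappa\le\kappa_0$ and every scalar link,
\[
R_{\rm SC}=M\,\E\log(1+\rho)-\frac{M^2|\Lambda-\Lambda|}{2T}\,
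\E\Big[\log\frac{(1+\rho)^2}{1+2\rho}-\frac{\rho^2}{(1+\rho)^2}\Big]+O(\kappa^{11/10}).
\]
\end{corollary}
\begin{IEEEproof}Set $\Delta=0$ in \eqref{eq:main}.\end{IEEEproof}

\begin{corollary}[General Links at High SNR]\label{cor:high}
Let $H=\sqrt{\rm snr}\,H_0$ be isotropic for every ${\rm snr}$, with $\E|\log\rho_\pm(H_0)|<\infty$. Let $\kappa\le\kappa_0$ and ${\rm snr}\to\infty$.
\begin{enumerate}
\item For $\Delta>0$, every limit point of $R_{\max}-R(\epsilon_{\min}+\Delta)$ is within $C\kappa^{11/10}$ of the value of \eqref{eq:prog} at $\tau_\pm=1$.
\item The number of DoFs at $P_{\rm SC}$ is exactly
\begin{equation}\label{eq:dof}
\lim_{{\rm snr}\to\infty}\frac{R_{\rm SC}}{\log{\rm snr}}=M-\frac{M^2|\Lambda-\Lambda|}{2T}.
\end{equation}
\end{enumerate}
Formula \eqref{eq:dof} also holds without the condition $\kappa\le\kappa_0$, provided that $2K<n$ and $T=T_1T_2$ with integers $T_1\ge M(2a-1)$ and $T_2\ge2b-1$.
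\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:high}.\end{IEEEproof}

\section{Discussions}\label{sec:disc}
\subsection{The DRT on the Ambiguity Plane}
The loss \eqref{eq:ell} has a simple interpretation. If a sidelobe has variance $\delta$ at the transmitter, the same sidelobe of the normalized received signal has variance $v$. A capacity-achieving output would give it variance $1$, and $\ell_\tau(\delta)$ is the divergence of $\mathcal N(0,v)$ from $\mathcal N(0,1)$. The theorems say that these divergences add, although the sidelobes are dependent and their number is proportional to $T$.

The sum in \eqref{eq:ell} has $|\cD|$ terms, with $ab\le|\cD|\le4ab$. Hence the loss is at least of order $\kappa$ once a fixed fraction of the sidelobes is reduced by a fixed factor, at an SNR bounded away from zero. The relative error is then $O(\kappa^{1/10})$. At $P_{\rm SC}$ the loss grows like $\log\rho$ while the error stays bounded, which is why \eqref{eq:dof} is exact.

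For $a=b=1$, formula \eqref{eq:dof} is the DoF formula of \cite{xiong}. In that case the function $\ell_\tau$ and the water-filling rule are those found by Khan \cite{khan}, whose result also covers other sensing costs and a general fixed channel known to the transmitter. What is new here is the passage to spread targets, with an error uniform in the size of the zone and in the SNR.

\subsection{A Boundary-Approaching Strategy}
The input built in Appendix~\ref{app:ach} is obtained in three steps. First, draw Gaussian noise conditioned on having a nearly flat time--frequency energy distribution. Second, draw the desired sidelobes from a truncated Gaussian law with variances $\delta_\lambda$. Third, pass the noise through a sequence of weak time-varying filters that move its sidelobes exactly to the desired values. The last step is a flow in the manner of Moser \cite{moser}, and its Jacobian gives the entropy of the input.

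A constant-modulus constellation in a fixed orthonormal basis confines $X$ to a torus of real dimension $n$, and so has at most $M/2$ DoFs. By \eqref{eq:dof}, an ideal ambiguity zone costs only $O(\kappa)$ DoFs.

\subsection{Limitations}
The constants $\kappa_0$ and $C$ have not been evaluated, and we do not expect the exponent $11/10$ to be optimal. The upper bound of Theorem~\ref{thm:mask} and the last part of Corollary~\ref{cor:high} are explicit. For non-scalar links at finite SNR we obtain only the two-sided bounds. The transmitter does not know $H$, so the subspace tradeoff of \cite{xiong} does not arise. The model is cyclic, with scatterers on the delay--Doppler grid.

\section{Case Study}\label{sec:case}
\subsection{The Shape of the Scattering Support}
Take $M=1$. A target spread only in delay has $|\Lambda-\Lambda|=2a-1$ and costs about $\kappa$ DoFs. A target that fills the rectangle has $|\Lambda-\Lambda|=(2a-1)(2b-1)$. As $a,b\to\infty$ at fixed $\kappa$, formula \eqref{eq:dof} then becomes
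\begin{equation}\label{eq:law}
\text{DoFs at }P_{\rm SC}\ =\ 1-2\kappa .
\end{equation}
For suitably factorizable $T$, Corollary~\ref{cor:high} proves this for all $\kappa<1/8$. For $\kappa\le\kappa_0$ and scalar links, Corollary~\ref{cor:psc} shows that \eqref{eq:law} holds for either order of the limits in the block length and the SNR.

\subsection{Uniform Scattering}
Let the target fill the rectangle with constant $p_s$, so that $m_s=m$. Then $w_{(k,l)}=g^2m^3(a-|k|)(b-|l|)/T$. The loss $L^\star$ reaches zero at
\[
\Delta_{\max}=M^2\sum_\lambda w_\lambda=M\kappa(gm)^2\epsilon_{\min}.
\]
Let $a,b\to\infty$ and $\tau\to1$. The quantity $u=(1-|k|/a)(1-|l|/b)$ has limiting density $-\log u$ on $(0,1)$. After rescaling $\nu$, the optimal mask is $\delta=1/(1+\nu u)$. Integration gives the boundary in parametric form:
\[
\frac\Delta{\Delta_{\max}}=\frac{4(1-\phi(\nu))}\nu,\qquad
L^\star=2M^2\kappa\Big[\Big(1+\frac1\nu\Big)\log(1+\nu)-3+2\phi(\nu)\Big],
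\]
where $\phi(\nu)=-{\rm Li}_2(-\nu)/\nu$. Every positive excess CRB is thus compatible with a rate loss that stays bounded as the SNR grows. Time sharing between $P_{\rm SC}$ and $P_{\rm CS}$ loses a multiple of $\log\rho$.

\section{Conclusions}\label{sec:conc}
For underspread targets, the CRB--rate boundary is given by reverse water-filling over the ambiguity plane, up to an error that is uniform in the block length and the SNR. An ideal ambiguity function costs half a DoF per block for each real constraint. It remains open whether \eqref{eq:law} persists up to $\kappa=1/2$, where it would vanish. That value is half of the spread up to which a target can be identified \cite{kp}.

\appendices
\section{Preliminaries and Proof of Proposition \ref{prop:rate}}\label{app:prelim}
We have $ab\le K\le4M^2ab$, so $K$ and $\kappa n$ are comparable. From Appendix~\ref{app:phase} through Appendix~\ref{app:main}, $\kappa$ is smaller than a constant depending on $M$, and
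\[
\theta=\kappa^{1/10},\qquad\eta=\kappa^{2/9}.
\]
We use the following published results.
\begin{itemize}
\item[(T1)] \cite{sidak} Centred jointly Gaussian variables satisfy $\Pr\{|g_i|\le t_i\ \forall i\}\ge\prod_i\Pr\{|g_i|\le t_i\}$.
\item[(T2)] \cite[Thm.~5.1]{bl} Conditioning a centred Gaussian vector on a symmetric convex set does not increase the absolute moments of order $p\ge1$ of its linear functionals.
\item[(T3)] (Ball's functional Santal\'o inequality, see \cite{akm}.) If $f$ is even and convex on $\mathbb R^k$ with $0<\int e^{-f}<\infty$, and $f^*$ is its Legendre transform, then $\int e^{-f}\int e^{-f^*}\le(2\pi)^k$.
\item[(T4)] (Local lemma \cite{as}.) Suppose that each of $N$ events has probability at most $q(1-q)^d$ and is mutually independent of all but $d$ of the others. Then none occurs with probability at least $(1-q)^N$.
\end{itemize}
We also use the Gaussian Poincar\'e and concentration inequalities, de Bruijn's identity, and the bound $(\E P^4)^{1/4}\le3(\E P^2)^{1/2}$ for Gaussian polynomials $P$ of degree two; see \cite{bgl}.

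The sum $\sum AA\hh$ over an orthonormal basis of a complex matrix space does not depend on the basis. Using the basis $e_{ii'}\otimes S_\lambda/\sqrt T$, where $e_{ii'}$ are the matrix units, we find for each class $\mathcal C$ that
\begin{equation}\label{eq:class}
\sum_{j\in\mathcal C}A_j^2=\frac{|\mathcal C|}nI .
\end{equation}
By Cauchy--Schwarz, $\|G\|\le\sqrt{K/n}\,|G|$ for $G\in\cH$. If $Y=\sqrt\tau X+\sqrt{1-\tau}Z$, then
\begin{equation}\label{eq:out}
q_j(Y)=\tau q_j(X)+2\sqrt{\tau(1-\tau)}\,{\rm Re}(Z\hh A_jX)+(1-\tau)q_j(Z).
\end{equation}
Given $X$, the sum of the last two terms is centred and has variance $2\tau(1-\tau)|A_jX|^2+(1-\tau)^2$. For admissible $X$, by \eqref{eq:class}, the mean of this variance averages to $1-\tau^2$ over each class.

\begin{IEEEproof}[Proof of Proposition \ref{prop:rate}]
Fix $H$ and put $\Omega=I-(I+H\hh H)^{-1}$. The channel is equivalent to $Y=\Omega^{1/2}X+(I-\Omega)^{1/2}Z$. Since $h(Y)=n\log\pi+\E|Y|^2-D(P_Y\|\gamma)$,
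\[
I(X;Y)=\log\det(I+H\hh H)-D(P_Y\|\gamma)+\tr\Omega(\E XX\hh-I).
\]
The last term averages to zero over $H$, by isotropy. Channels of this form preserve $\gamma$, and commuting matrices $\Omega$ multiply under composition. As $\tau_-I\preceq\Omega\preceq\tau_+I$, data processing gives $D_{\tau_-}(X)\le D(P_Y\|\gamma)\le D_{\tau_+}(X)$.
\end{IEEEproof}

\section{Proof of Proposition \ref{prop:crb}}\label{app:crb}
For a vector $u=(u_{i,s})$ put $G_u=\sum u_{i,s}e_{1i}\otimes S_s$. The matrix $G_u\hh G_u$ lies in $\cH$, is positive semidefinite, and has trace $T|u|^2$. For $Q\in\cH$ define the Hermitian matrix $\Gamma(Q)$ by $u\hh\Gamma(Q)u=\tr(QG_u\hh G_u)/T$. Then $\|\Gamma(Q)\|\le\|Q\|$.

Write $m=\diag(m_s)$, $Q=Q(x)$ and $\Gamma=\Gamma(Q)$, so that $J=m^{-1}+g\Gamma$. The entries of $\sqrt T\,\Gamma$ in the block $(s,s')$ are, up to phases, the coefficients of $Q$ along the unit matrices $e_{ii'}\otimes S_{s-s'}/\sqrt T$. Therefore $g^2\tr(m\Gamma m\Gamma m)=|Q|_w^2$. By polarization,
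\[
g^2\,{\rm Re}\tr(m\Gamma'm\Gamma m)=\ip{Q'}Q_w,\qquad\Gamma'=\Gamma(Q').
\]
With $N=g\Gamma m$, the resolvent identity gives $J^{-1}=m-gm\Gamma m+N\hh J^{-1}N$. The trace of the middle term is a multiple of $|x|^2-n$, which has mean zero. We may thus take $\Psi=\tr N\hh J^{-1}N$, with $\Psi=\infty$ for singular $J$. It vanishes exactly when $\Gamma=0$.

Note that $g\|m\|\le1$. If $\|Q\|\le\theta$, then $J\succeq(1-\theta)m^{-1}$, which gives \eqref{eq:psiup}.

For \eqref{eq:psilow}, put $P=gm\Gamma'm$ and $t=\tr P\hh JP$. Expanding $|J^{-1/2}N-J^{1/2}P|^2\ge0$ gives $\Psi\ge2\ip{Q'}Q_w-t$. Since $g\Gamma P=N(g\Gamma'm)$ and $\|g\Gamma'm\|\le\theta$,
\[
t=|Q'|_w^2+\tr\big(P\hh N\,g\Gamma'm\big)\le|Q'|_w^2+\theta\sqrt{t\Psi}\le|Q'|_w^2+\tfrac\theta2(t+\Psi).
\]
Multiply the first inequality by $1-\theta/2$ and substitute the second. This gives \eqref{eq:psilow}. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:ball} and the Converse for Masks}\label{app:conv}
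\begin{IEEEproof}[Proof of Proposition \ref{prop:ball}]
We may assume that all $\beta_j>0$. Put $N=\diag(1/\beta_j)$, $\alpha=1-2\chi$, $G=G(t)=\sum t_jA_j$ and $\omega(t)=\det(I+G^2)$. We have $|\E e^{\imath Z\hh GZ}|=\omega^{-1/2}$. Writing each Gaussian factor as a Fourier integral, we bound the left-hand side by
\begin{equation}\label{eq:fourier}
\prod_j(2\pi\beta_j)^{-1/2}\int_{\mathbb R^K}e^{-t^{\rm T}Nt/2}\,\omega(t)^{-1/2}\,dt .
\end{equation}
We change variables by $\Theta(t)=Nt+\alpha p(t)$, where $p_j(t)=\tr(A_j\arctan G)$.

Work in an eigenbasis of $G$, with eigenvalues $\mu_u=\tan\vartheta_u$. The derivative of $\arctan$ at $G$ multiplies the entry $(u,v)$ by the divided difference $\psi_{uv}\in(0,1]$, and
\[
\psi_{uv}=\frac{\vartheta_u-\vartheta_v}{\sin(\vartheta_u-\vartheta_v)}\cos\vartheta_u\cos\vartheta_v\ge(1+\mu_u^2)^{-1/2}(1+\mu_v^2)^{-1/2}.
\]
The Jacobian matrix $P$ of $p$ is the compression of this multiplier to the span of the $A_j$. It is symmetric, with $0\prec P\preceq I$, so $\Theta$ is injective. Rotate the $A_j$ so that $P$ is diagonal, which does not change $\sum A_j^2$. Jensen's inequality then gives
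\[
\log\det P\ge\sum_{j,u,v}|(A_j)_{uv}|^2\log\psi_{uv}
\ge-\sum_u\Big(\sum_jA_j^2\Big)_{uu}\log(1+\mu_u^2)\ge-\chi\log\omega .
\]
Because $P^{-1}\succeq I$,
\[
\det(N+\alpha P)=\det P\,\det(\alpha I+N^{1/2}P^{-1}N^{1/2})\ge\omega^{-\chi}\det(N+\alpha I).
\]
Next, $|p|^2\le\sum_u\vartheta_u^2\le\log\omega$, since $\vartheta^2\le-2\log\cos\vartheta$. Cauchy--Schwarz in each coordinate gives
\[
\Theta^{\rm T}(N+\alpha I)^{-1}\Theta\le t^{\rm T}Nt+\alpha|p|^2\le t^{\rm T}Nt+\alpha\log\omega .
\]
As $\alpha/2+\chi=1/2$, the integrand in \eqref{eq:fourier} is at most
\[
e^{-\Theta^{\rm T}(N+\alpha I)^{-1}\Theta/2}\,\frac{\det(N+\alpha P)}{\det(N+\alpha I)} .
\]
Its integral is at most $(2\pi)^{K/2}\det(N+\alpha I)^{-1/2}$, which proves the claim.
\end{IEEEproof}

We state the converse with side information, which is needed in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:conv}
Let $2K<n$, let $X$ be admissible, and let $\Xi\in\mathbb R^K$ be jointly distributed with $X$. Suppose that, on every class where $\delta_j<1$, the average of $\E(q_j(X)-\Xi_j)^2$ is at most $\delta_j$. Then for $0\le\tau<1$,
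\[
D_\tau(X)\ge\sum_j\ell_\tau(\delta_j)+\frac K2\log\Big(1-\frac{2K}n\Big)-I(\Xi;X).
\]
\end{lemma}
\begin{IEEEproof}
Put $v_j=1-(1-\delta_j)\tau^2$, $\beta_j=1/v_j-1$ and $f(y,\Xi)=\frac12\sum\beta_j(q_j(y)-\tau\Xi_j)^2$. By \eqref{eq:out}, $\E f(Y,\Xi)\le\frac12\sum(1-v_j)$. The variational formula for relative entropy, applied given $\Xi$, yields
\[
D_\tau(X)+I(\Xi;Y)=\E\, D(P_{Y|\Xi}\|\gamma)\ge-\E f(Y,\Xi)-\E\log\int e^{-f(y,\Xi)}\gamma(dy).
\]
Apply Proposition~\ref{prop:ball} with $\chi=K/n$. Then use $1+(1-2\chi)\beta_j\ge(1-2\chi)/v_j$ and $I(\Xi;Y)\le I(\Xi;X)$.
\end{IEEEproof}

\section{Time--Frequency Estimates}\label{app:phase}
Let $\cA_j$ be the complex span of the matrices $E\otimes S_{(k,l)}$ with $|k|\le ja$ and $|l|\le jb$. These spaces are closed under adjoints, and $\cA_i\cA_j\subset\cA_{i+j}$. Put $B_x=xx\hh-I$ and
\[
r_j(x)=\sup\{|\tr B_xY|:Y\in\cA_j,\ \|Y\|_1\le1\},\qquad r=r_8 .
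\]
Applying the definition to $Y\hh Y$ shows that
\begin{equation}\label{eq:bessel}
r(x)\le1\ \Longrightarrow\ |Yx|\le2|Y|\quad\text{for all }Y\in\cA_4 .
\end{equation}

\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item There is $C_0$ such that $\mathcal G=\{x:r(x)\le C_0\eta\}$ has $\gamma(\mathcal G)\ge e^{-\kappa K}$.
\item If $G\in\cH$ is centred Gaussian with covariance at most the identity, then $\Pr\{\|G\|\le\kappa^{1/3}\}\ge e^{-\kappa K}$.
\item If $G\in\cH$ is random and $\E\ip GA^4\le|A|^4$ for all $A\in\cH$, then $\E\tr G^4\le C\kappa K$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Shifts.} For $z=(k,l)$ with $|k|,|l|\le T/2$ put $d(z)=(b|k|+a|l|)/T$ and $Y^z=(I\otimes S_z)Y(I\otimes S_z)\hh$. For $Y\in\cA_8$ and every Schatten norm,
\begin{equation}\label{eq:bern}
\|Y^z-Y\|_p\le Cd(z)\|Y\|_p .
\end{equation}
Indeed, $k\mapsto Y^{(k,0)}$ extends to a trigonometric polynomial in a real variable, of exponential type at most $16\pi b/T\le16\pi\kappa$. Its norm is $\|Y\|_p$ at the integers. By Bernstein's inequality its norm is at most $2\|Y\|_p$ everywhere, and its derivative has norm at most $C(b/T)\|Y\|_p$. The same argument applies to $l$.

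\emph{Smoothing.} Put $t_0=\sqrt{Ta/b}$, which lies between $\kappa^{-1/2}$ and $\sqrt\kappa\,T$. Let $\varphi\in\CC^T$ be the unit vector proportional to $\psi(t/t_0)$, for a fixed smooth bump $\psi\ge0$ supported in $[-1,1]$. Put $\varphi_z=S_z\varphi$. Then $T^{-1}\sum_z\varphi_z\varphi_z\hh=I$, so $\omega(z)=|\varphi\hh\varphi_z|^2/T$ is a symmetric probability distribution on $\mathbb Z_T^2$. It vanishes for $|k|>2t_0$. Repeated summation by parts gives $\omega(k,l)\le C_pT^{-1}(1+|l|t_0/T)^{-p}$ for every $p$, with $C_p$ depending on $p$. Since $bt_0/T=a/t_0=\sqrt\kappa$,
\begin{equation}\label{eq:tail}
\omega\{z:d(z)\ge u\}\le C_p(\sqrt\kappa/u)^p\quad\text{for every }p .
\end{equation}
The \emph{symbol} of $Y$ is the $M\times M$ matrix $\widehat Y(z)=(I\otimes\varphi_z)\hh Y(I\otimes\varphi_z)$. Define
\[
\Phi(Y)=T^{-1}\sum_z\widehat Y(z)\otimes\varphi_z\varphi_z\hh=\sum_z\omega(z)Y^z .
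\]
The two expressions agree because both multiply $E\otimes S_\lambda$ by $|\varphi\hh S_\lambda\varphi|^2$. The first is an isometric compression of the block diagonal matrix of the $\widehat Y(z)$. For Hermitian $Y$ this gives
\begin{equation}\label{eq:berezin}
\|\Phi(Y)\|\le\max_z\|\widehat Y(z)\|,\qquad\tr\Phi(Y)^4\le T^{-1}\sum_z\tr\widehat Y(z)^4 .
\end{equation}
The second, with \eqref{eq:bern} and \eqref{eq:tail}, gives $\|\Phi(Y)-Y\|_p\le C\sqrt\kappa\|Y\|_p$ on $\cA_8$.

\emph{Cells.} Cut $\mathbb Z_T^2$ into a grid of rectangular cells $c$. Their sides lie between $\eta T/b$ and $2\eta T/b$ in $k$, and between $\eta T/a$ and $2\eta T/a$ in $l$. There are at most $K/\eta^2$ cells. Put $P_c=T^{-1}\sum_{z\in c}\varphi_z\varphi_z\hh$. Then $\sum_cP_c=I$, and $t_c=\tr P_c$ lies in $[\eta^2/\kappa,4\eta^2/\kappa]$. Fix a $1/4$-net $\mathcal U$ of the unit sphere of $\CC^M$. Every Hermitian $M\times M$ matrix $E$ satisfies $\|E\|\le2\max_{u\in\mathcal U}|u\hh Eu|$.

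\emph{Proof of 3).} Each functional $G\mapsto u\hh\widehat G(z)u$ has norm at most $\sqrt{K/n}\le C\sqrt\kappa$ on $\cH$. Hence $\E\tr\widehat G(z)^4\le C\kappa^2$. Since $\|G\|_4\le2\|\Phi(G)\|_4$, inequality \eqref{eq:berezin} gives $\E\tr G^4\le CT\kappa^2\le C\kappa K$.

\emph{Proof of 2).} Choose a point $z_c$ in each cell. By \eqref{eq:bern} and \eqref{eq:berezin},
\[
\|G\|\le\max_c\|\widehat G(z_c)\|+C\eta\|G\|,\quad\text{so}\quad\|G\|\le4\max_{c,u}|u\hh\widehat G(z_c)u| .
\]
Each of these $O(K/\eta^2)$ Gaussian variables exceeds $\kappa^{1/3}/4$ in modulus with probability at most $2e^{-c\kappa^{-1/3}}\le\kappa^2$. Apply (T1).

\emph{Proof of 1).} Write $x_u=(u\hh\otimes I)x$. We first show that, with probability at least $e^{-\kappa K}$,
\begin{equation}\label{eq:flat}
\big||P_c^{1/2}x_u|-\sqrt{t_c}\big|\le2\eta\sqrt{t_c}\quad\text{for all $c$ and all }u\in\mathcal U .
\end{equation}
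Represent $x\sim\gamma$ as a sum of independent vectors $x^{(c)}\sim\mathcal{CN}(0,I\otimes P_c)$. Let $D=D(c,c')$ be the $\ell_\infty$ distance between cells in the toroidal grid. For $D\ge2$, inequality \eqref{eq:tail} with a large $p$ gives
\[
\tr P_cP_{c'}\le t_c\,\omega\{d\ge\eta(D-1)\}\le\kappa^3D^{-12}.
\]
To each cell $c$ attach two bad events:
\[
\sum_{c':D\ge2}D^6\,\big|(I\otimes P_{c'}^{1/2})x^{(c)}\big|^2>1,\qquad
\max_{u\in\mathcal U}\bigg|\Big|P_c^{1/2}\sum_{c':D\le1}x^{(c')}_u\Big|-\sqrt{t_c}\bigg|>\eta\sqrt{t_c}.
\]
The first has probability at most $C\kappa^3$, by Markov's inequality. In the second, the norm is a $1$-Lipschitz function of a standard Gaussian vector, with mean square $t_c-O(\kappa^3)$. As $\eta\sqrt{t_c}\ge\kappa^{-1/18}$, concentration bounds its probability by $\kappa^3$.

Each event is independent of all but boundedly many others. By (T4) with $q=\kappa^2$, none occurs with probability at least $e^{-\kappa K}$. In that case the cells at distance $D\ge2$ from $c$ contribute at most $\sum_{c'}D^{-3}\le C\le\eta\sqrt{t_c}$ to $|P_c^{1/2}x_u|$. This proves \eqref{eq:flat}.

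Now let $\Phi'(Y)$ be the average of $\Phi(Y^z)$ over the box $|k|\le c_0T/b$, $|l|\le c_0T/a$. Choose the constant $c_0$ so small that $\|Y-\Phi'(Y)\|_1\le\|Y\|_1/2$ on $\cA_8$. The map $\Phi'$ preserves $\cA_8$ and is symmetric for the trace pairing. Hence $r(x)\le\|\Phi'(B_x)\|+r(x)/2$.

By \eqref{eq:flat}, the average of $|\varphi_z\hh x_u|^2$ over each cell is $1+O(\eta)$. Every translate of the box lies between two unions of cells whose sizes differ by a factor $1+O(\eta)$. So the average over each translate is also $1+O(\eta)$. Since $u\hh\widehat{B_x}(z)u=|\varphi_z\hh x_u|^2-1$, inequality \eqref{eq:berezin} gives $\|\Phi'(B_x)\|\le C\eta$.
\end{IEEEproof}

\section{A Flow That Prescribes the Ambiguity Function}\label{app:flow}
A sharp cutoff in $\lambda$ is not uniformly bounded in the operator norm, so we use a de la Vall\'ee Poussin multiplier. For a symmetric box $\mathcal P$ and a box $\mathcal E$, let $V$ multiply $E\otimes S_\lambda$ by
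\[
|\{e\in\mathcal E:e+\lambda\in\mathcal E+\mathcal P\}|/|\mathcal E| .
\]
This factor is even, lies in $[0,1]$, and equals $1$ on $\mathcal P$. Let $\Pi_{\mathcal F}$ denote restriction to the components with $\lambda\in\mathcal F$. Comparing components shows that
\begin{equation}\label{eq:factor}
V(Y_1\hh Y_2)=|\mathcal E|^{-1}\sum_z(\Pi_{z+\mathcal E}Y_1)\hh(\Pi_{z+\mathcal E+\mathcal P}Y_2).
\end{equation}
Every $Y$ factors as $Y_1\hh Y_2$ with $|Y_1|^2=|Y_2|^2=\|Y\|_1$. Cauchy--Schwarz therefore gives
$\|V(Y)\|_1\le(|\mathcal E+\mathcal P|/|\mathcal E|)^{1/2}\|Y\|_1$.

First take $\mathcal P=\mathcal E$ to be the box that defines $\cA_{10}$. Each factor in \eqref{eq:factor} is then a sum of boundedly many orthogonal terms $(I\otimes S_\mu)Y'$ with $Y'\in\cA_1$. If $r(x)\le1$, then \eqref{eq:bessel} and Cauchy--Schwarz give $|x\hh V(Y)x|\le C\|Y\|_1$. Hence
\begin{equation}\label{eq:r10}
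r(x)\le1\ \Longrightarrow\ r_{10}(x)\le C .
\end{equation}

From now on $V$ is the multiplier with $\mathcal P=\cD$ and $\mathcal E=\{0,\dots,\lfloor\theta a\rfloor\}\times\{0,\dots,\lfloor\theta b\rfloor\}$. Its trace-norm bound is at most $3/\theta$. It maps Hermitian matrices into $\cH'=\cH\oplus\cH^\partial\subset\cA_2$, where $\cH^\partial$ corresponds to the margin $(\cD+\mathcal E-\mathcal E)\setminus\cD$. We have $\dim\cH^\partial\le C\theta K$.

Let $\Pi$ and $\Pi_2$ be the orthogonal projections on $\cH$ and $\cA_2$. Put $Q_2(x)=\Pi_2B_x$, and let $Q^\partial(x)$ be its component in $\cH^\partial$. For $E\in\cH'$ put $\cB_x(E)=(EB_x+B_xE)/2$. Testing against matrices $Y$ and using $\cA_2\cA_2\subset\cA_4$, we get
\begin{equation}\label{eq:small}
\|V(B_x)\|\le\frac{3r(x)}\theta,\qquad
\|V\cB_x(E)\|\le\frac{3r(x)}\theta\|E\|,\qquad
|\Pi_2\cB_x(E)|\le r(x)|E| .
\end{equation}

\begin{lemma}\label{lem:flow}
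For each $F\in\cH'$ there is a diffeomorphism $\cT_F$ between open subsets of $\CC^n$, depending smoothly on $F$, whose domain contains every $x$ with $r(x)+\|F\|\le\kappa^{1/9}$. For such $x$, the point $x'=\cT_F(x)$ satisfies
\begin{gather}
Q(x')=Q(x)+\Pi F,\qquad r(x')\le r(x)+C\|F\|,\qquad|x'-x|+|Q_2(x')-Q_2(x)|\le C|F|,\label{eq:flow1}\\
\log{\rm Jac}\,\cT_F(x)-|x'|^2+|x|^2=-\ip F{Q_2(x)}-\tfrac12|F|^2+O(\theta)\big(K+|F|^2+|Q_2(x)|^2\big).\label{eq:flow2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
On the open set $\{r<\theta/6\}$, by \eqref{eq:small}, the equation
\[
E+V\cB_x(E)=F
\]
has a unique solution $E=E(x)\in\cH'$. It is smooth in $(x,F)$, with $\|E\|\le2\|F\|$ and $|E-F|\le\theta|F|$. Let $\cT_F$ be the time-one map of $\dot x=E(x)x/2$. Along a trajectory, $\dot B_x=E+\cB_x(E)$. Therefore
\[
\dot Q=\Pi F,\qquad|\dot Q_2-F|\le C\theta|F|,\qquad|\dot x|\le C|F| .
\]
For $Y\in\cA_8$ the derivative of $x\hh Yx$ is $x\hh(EY+YE)x/2$. By \eqref{eq:r10} it is at most $C\|F\|\|Y\|_1$ in modulus. So $r$ grows at rate at most $C\|F\|$. Since $\kappa^{1/9}=o(\theta)$, the trajectory stays in a compact subset of $\{r<\theta/6\}$. This proves \eqref{eq:flow1}.

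The real divergence of the field is $\tr E$ plus half the real trace of the map $u\mapsto(\partial_uE)x$. Differentiating the equation for $E$ gives
\[
(I+V\cB_x)\,\partial_uE=-V(EN+NE)/2,\qquad N=ux\hh+xu\hh .
\]
For Hermitian $Y\in\cA_2$, inequality \eqref{eq:bessel} yields
\[
\tfrac12|\tr Y(EN+NE)|\le|u|\,|(EY+YE)x|\le4\|E\|\,|Y|\,|u| .
\]
Thus $u\mapsto(\partial_uE)x$ has norm $O(\|F\|)$. Its rank is at most $\dim\cH'\le CK$, so the divergence is $\tr E+O(\theta K)$. Also $\frac d{dt}|x|^2=\tr E+\ip E{Q_2}$. The left-hand side of \eqref{eq:flow2} is therefore $-\int_0^1\ip E{Q_2}\,dt+O(\theta K)$. Substitute $E=F+O(\theta|F|)$ and $Q_2=Q_2(x)+tF+O(\theta|F|)$.
\end{IEEEproof}

\section{Achievability for Masks}\label{app:ach}
\begin{lemma}\label{lem:ach}
For every mask $\delta$ there is an admissible $X$ with $\|Q(X)\|\le\kappa^{1/3}$ almost surely, with $\E q_j(X)^2\le\delta_j$ for all $j$, and with
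\[
D_\tau(X)\le\sum_j\ell_\tau(\delta_j)+C\theta K\qquad\text{for all }0\le\tau<1 .
\]
\end{lemma}
\begin{IEEEproof}
It suffices to treat masks with $0<\delta_j<1$. Indeed, the inputs below satisfy $|X|^2\le2n$, and $D_\tau$ is weakly lower semicontinuous, so the general case follows by taking a weak limit.

\emph{Step 1: The seed.} Let $W$ have the law $\gamma$ conditioned on $\mathcal G$. We claim that
\begin{equation}\label{eq:seed}
\E|Q_2(W)|^2\le CK,\qquad\E|Q^\partial(W)|^2\le C\theta K .
\end{equation}
The closed convex set $\{x:|Yx|\le2|Y|\ \forall Y\in\cA_2\}$ contains $\mathcal G$, and $Q_2$ is $4$-Lipschitz on it. Compose $Q_2$ with the nearest-point projection on this set. We obtain a globally $4$-Lipschitz map $\widetilde Q$ that equals $Q_2$ on $\mathcal G$. It is equivariant under the unitaries $E\otimes S_z$, which act irreducibly. So its mean under $\gamma$ is a multiple of $I$.

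Let $f$ be the norm of the projection of $\widetilde Q$ on a subspace of dimension $k\ge1$ orthogonal to $I$. The Poincar\'e inequality gives $\int f^2d\gamma\le Ck$. Concentration and $\gamma(\mathcal G)\ge e^{-\kappa K}$ then give $\E f(W)^2\le C(k+\kappa K)$. The component of $Q_2(W)$ along $I$ has norm at most $3\big||W|-\sqrt n\big|$ and is treated in the same way, with $k=1$. This proves \eqref{eq:seed}.

\emph{Step 2: The input.} Let $U\in\cH$ have independent $\mathcal N(0,\delta_j)$ coordinates, conditioned on $\|U\|\le\kappa^{1/3}$, and let it be independent of $W$. Put $F_0=U-Q(W)$. By \eqref{eq:small}, the matrix $U-V(B_W)\in\cH'$ projects to $F_0$ and has operator norm at most $C_1\eta/\theta$, for a constant $C_1$. Note that $\eta/\theta=o(\kappa^{1/9})$.

Among all $F\in\cH'$ with $\Pi F=F_0$ and $\|F\|\le C_1\eta/\theta$, choose the one of least Frobenius norm. It is a Borel function of $F_0$ alone. Its component $F^\partial$ in $\cH^\partial$ satisfies $|F^\partial|\le|Q^\partial(W)|$. Set
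\[
X=\cT_F(W).
\]
Then $Q(X)=U$. Since $I\in\cH$, we have $|X|^2-n=\tr U$, which has mean zero. By (T2), $\E q_j(X)^2\le\delta_j$. It remains to bound $D_\tau(X)$.

Fix $\tau\in(0,1)$, the case $\tau=0$ being trivial. To obtain a bound uniform in $\delta$ and $\tau$, we perturb $X$ slightly. Put $\zeta^2=\kappa^2(1-\tau)$. Let $U'$ be independent of $(W,U)$ and constructed like $U$, with variances $1-\delta_j$. Set
\[
X'=\cT_{\zeta U'}(X),\qquad\delta_j'=\delta_j+\zeta^2(1-\delta_j)\in[\zeta^2,1].
\]
Then $X'$ is admissible and $Q(X')=U+\zeta U'$. By \eqref{eq:flow1} and \eqref{eq:seed},
\begin{equation}\label{eq:xprime}
r(X')\le1,\qquad\E|X'-X|^2\le C\zeta^2K,\qquad\E|Q_2(X)|^2+\E|Q_2(X')|^2+\E|F|^2\le CK .
\end{equation}

\emph{Step 3: The entropy of $X'$.} The map $(W,U)\mapsto(W,F_0)$ is a shear. For fixed $(F_0,U')$, the map $W\mapsto X'$ is a diffeomorphism, whose Jacobian we denote by ${\rm Jac}$. Thus
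\[
h(X',F_0,U')=h(W)+h(U)+h(U')+\E\log{\rm Jac}.
\]
On the other hand, $F_0=Q(X')-\zeta U'-Q(W)$, so
\[
h(X',F_0,U')\le h(X')+h(U'|U+\zeta U')+h(Q(W)).
\]
All these variables are bounded and the joint entropy is finite, so every term is finite. Since $h(U'|U+\zeta U')=h(U)+h(U')-h(Q(X'))$, we obtain
\begin{equation}\label{eq:ent}
h(X')\ge h(W)+h(Q(X'))-h(Q(W))+\E\log{\rm Jac}.
\end{equation}
Apply \eqref{eq:flow2} to both flows. For the first, the main term is
\[
\tfrac12|Q(W)|^2-\tfrac12|U|^2-\ip{F^\partial}{Q^\partial(W)}-\tfrac12|F^\partial|^2 .
\]
For the second it is $\frac12|U|^2-\frac12|Q(X')|^2$. By \eqref{eq:seed} and \eqref{eq:xprime},
\[
\E\big[\log{\rm Jac}-|X'|^2+|W|^2\big]\ge\tfrac12\E|Q(W)|^2-\tfrac12\E|Q(X')|^2-C\theta K .
\]
Let $\gamma_K$ be the standard Gaussian law on $\cH$. Inserting the last bound in \eqref{eq:ent} gives
\begin{equation}\label{eq:div}
D(P_{X'}\|\gamma)\le D(P_W\|\gamma)+D(P_{Q(X')}\|\gamma_K)-D(P_{Q(W)}\|\gamma_K)+C\theta K .
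\end{equation}
The first term on the right is at most $\kappa K$, and the subtracted term is nonnegative.

By Lemma~\ref{lem:phase}, the law of $Q(X')$ has density at most $e^{2\kappa K}$ with respect to $\gamma'=\mathcal N(0,\diag(\delta_j'))$. Put $u_j=\E q_j(X')^2/\delta_j'$, which is at most $1$ by (T2). The maximum-entropy bound gives
\[
2\kappa K\ge D(P_{Q(X')}\|\gamma')\ge\tfrac12\sum_j(u_j-1-\log u_j)\ge\tfrac14\sum_j(1-u_j)^2 .
\]
Hence $\sum(1-u_j)\le C\sqrt\kappa K$. Moreover,
\[
D(P_{Q(X')}\|\gamma_K)=D(P_{Q(X')}\|\gamma')+\sum_j\ell_1(\delta_j')+\tfrac12\sum_j(1-\delta_j')(1-u_j).
\]
Together with \eqref{eq:div}, this gives
\begin{equation}\label{eq:input}
D(P_{X'}\|\gamma)\le\sum_j\ell_1(\delta_j')+C\theta K .
\end{equation}

\emph{Step 4: Adding noise.} Let $Y=e^{-t/2}X'+\sqrt{1-e^{-t}}Z$, and let $\varrho$ be its density with respect to $\gamma$. The generator of this Ornstein--Uhlenbeck evolution on $\mathbb R^{2n}$ is $\mathcal L=\frac14\nabla^2-\frac12y\cdot\nabla$. For any polynomial $f$, de Bruijn's identity, completion of the square and integration by parts give
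\[
-\frac d{dt}D(P_Y\|\gamma)=\tfrac14\E|\nabla\log\varrho(Y)|^2\ge2\,\E\mathcal Lf(Y)-\tfrac14\E|\nabla f(Y)|^2 .
\]
Take $f=\frac12\sum\beta_jq_j^2$, with $v_j=1-(1-\delta_j')e^{-2t}$ and $\beta_j=1/v_j-1$. Put $G=\sum\beta_jq_j(Y)A_j$. Direct computation gives
\[
\mathcal Lf(Y)=\sum_j\beta_j\big(|A_jY|^2-q_j(Y)^2\big),\qquad
\tfrac14|\nabla f(Y)|^2=|GY|^2=|G|^2+\ip{G^2}{Q_2(Y)} .
\]
On each class, $\E|A_jY|^2$ averages to $1$ by \eqref{eq:class}, and $\E q_j(Y)^2$ averages to at most $v_j$ by \eqref{eq:out}. Therefore
\begin{equation}\label{eq:fisher}
-\frac d{dt}D(P_Y\|\gamma)\ge\sum_j\frac{(1-v_j)^2}{v_j}-(\E\tr G^4)^{1/2}\big(\E|Q_2(Y)|^2\big)^{1/2}.
\end{equation}
The sum equals $-\frac d{dt}\sum_j\ell_{e^{-t}}(\delta_j')$.

We now bound the error term. Formula \eqref{eq:out} also holds for a Hermitian orthonormal basis of $\cA_2$, and with \eqref{eq:xprime} it gives $\E|Q_2(Y)|^2\le CK$. Next let $A=\sum\alpha_jA_j$, and split $\ip{Q(Y)}A$ as in \eqref{eq:out}. By (T2), the first term has $L^4$ norm at most $Ce^{-t}(\sum\delta_j'\alpha_j^2)^{1/2}$. Given $X'$, the rest is a centred Gaussian polynomial of degree two, with variance at most $C(1-e^{-2t})|A|^2$ by \eqref{eq:bessel}. So $\ip{Q(Y)}A$ has $L^4$ norm at most $C(\sum v_j\alpha_j^2)^{1/2}$.

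By part 3) of Lemma~\ref{lem:phase}, the error term in \eqref{eq:fisher} is at most
\[
C\sqrt\kappa\,K\max_j\beta_j^2v_j\le C\sqrt\kappa\,K\,\frac{e^{-t}}{\max(\zeta^2,1-e^{-t})} .
\]
The integral of the last fraction over $0<t<\log(1/\tau)$ is $1+2\log(1/\kappa)$. By data processing, $D(P_Y\|\gamma)\le D(P_{X'}\|\gamma)$ for all $t>0$. Integrating \eqref{eq:fisher} and using \eqref{eq:input}, we get
\begin{equation}\label{eq:noisy}
D_\tau(X')\le\sum_j\ell_\tau(\delta_j')+C\theta K\le\sum_j\ell_\tau(\delta_j)+C\theta K .
\end{equation}

\emph{Step 5: Removing the perturbation.} Let $\rho=\tau/(1-\tau)$ and $\varepsilon=\kappa^{3/2}$. Adding noise increases entropy, so
\[
I(X';\sqrt\rho X'+Z)\le I(X';\sqrt\rho X'+Z+\sqrt\varepsilon Z')+n\varepsilon .
\]
The output on the right is the sum of $\sqrt\rho X+Z$ and $\sqrt\rho(X'-X)+\sqrt\varepsilon Z'$. These are the outputs of two channels with independent noises. Hence
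\[
I(X';\sqrt\rho X'+Z)\le I(X;\sqrt\rho X+Z)+\frac\rho\varepsilon\,\E|X'-X|^2+n\varepsilon .
\]
Since $\rho\zeta^2\le\kappa^2$ and $n\le K/\kappa$, the last two terms are $O(\sqrt\kappa K)$. For admissible inputs the mutual information equals $n\log(1+\rho)-D_\tau$. Thus $D_\tau(X)\le D_\tau(X')+C\sqrt\kappa K$, and \eqref{eq:noisy} completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
From \eqref{eq:ell}, $0\le-\delta\,\ell_\tau'(\delta)\le1/2$. Multiplying a mask by $1-O(\theta)$ therefore increases $L_\pm$ by at most $C\theta K/T=O(\kappa^{11/10})$.

\emph{Achievability.} Let $\delta$ attain $L_+^\star(\Delta)$, and apply Lemma~\ref{lem:ach} to the mask $(1-\theta)\delta$. By \eqref{eq:psiup}, $\E\Psi(X)\le\sum w_j\delta_j\le\Delta$. Proposition~\ref{prop:rate} gives the rate.

\emph{Converse.} Let $X$ be admissible with $\E\Psi(X)\le\Delta$. If $\Delta=0$, all sidelobes on $\Lambda-\Lambda$ vanish, and Lemma~\ref{lem:conv} applies with $\Xi=0$. Let $\Delta>0$. The CRB penalizes large positive eigenvalues of $\Gamma$ less than quadratically, so it does not directly imply a mask. We show that the excess can be described with little information. Precisely, we construct $\Xi$ and a mask $\delta$ that satisfy the hypothesis of Lemma~\ref{lem:conv} and
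\begin{equation}\label{eq:side}
I(\Xi;X)\le2\theta K,\qquad\sum_jw_j\delta_j\le(1+C\theta)\Delta .
\end{equation}
Lemma~\ref{lem:conv}, Proposition~\ref{prop:rate} and the scaling remark above then give the upper bound.

Put $\mu=\theta K/\Delta$, $\mathcal J=\{j:\mu w_j\ge\theta^2\}$ and $k=|\mathcal J|$. For $j\notin\mathcal J$ set $\Xi_j=0$ and $\delta_j=1$. These indices contribute at most $\theta\Delta$ to $\sum w_j\delta_j$, so we may assume $k\ge1$. For $j\in\mathcal J$ put $c_j=\sqrt{2\mu w_j}$ and $y_j=(1-\theta/2)c_jq_j(X)$. Define the symmetric convex body
\[
\cK=\Big\{t\in\mathbb R^{\mathcal J}:\Big\|\sum_jt_jA_j/c_j\Big\|\le\theta\Big\}.
\]
By \eqref{eq:psilow}, $\ip ty-|t|^2/2\le\mu\Psi(X)$ for all $t\in\cK$. Let $t^*$ be the point of $\cK$ nearest to $y$, and let $y^\perp=y-t^*$. Then $\ip{t^*}{y^\perp}=\max_{t\in\cK}\ip t{y^\perp}\ge0$, and the choice $t=t^*$ gives
\begin{equation}\label{eq:split}
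\tfrac12|t^*|^2+\max_{t\in\cK}\ip t{y^\perp}\le\mu\Psi(X).
\end{equation}
Let $N\sim\mathcal N(0,I_k)$ be independent of $X$. Put $\widetilde y=y^\perp+\theta N$ and $\Xi_j=\widetilde y_j/((1-\theta/2)c_j)$. By \eqref{eq:split},
\[
\E|y-\widetilde y|^2\le2\mu\Delta+\theta^2K=(2+\theta)\mu\Delta .
\]
Hence $\sum_{j\in\mathcal J}w_j\E(q_j(X)-\Xi_j)^2\le(1+C\theta)\Delta$. On each class in $\mathcal J$, let $\delta_j$ be the minimum of $1$ and the class average of $\E(q_j(X)-\Xi_j)^2$. This gives the second part of \eqref{eq:side}.

For the first part, let $f(z)=\max_{t\in\cK}(\ip tz-\theta^2|t|^2/2)$. If $t\sim\mathcal N(0,\theta^{-2}I_k)$, then $\theta^2\sum t_jA_j/c_j$ has covariance at most the identity. Since $\kappa^{1/3}\le\theta^3$, part 2) of Lemma~\ref{lem:phase} gives $\Pr\{t\in\cK\}\ge e^{-\kappa K}$. The Legendre transform of $f$ is $\theta^2|t|^2/2$ on $\cK$ and $+\infty$ elsewhere. So (T3) gives
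\[
\int e^{-f}\le(2\pi\theta^2)^{k/2}e^{\kappa K}.
\]
By \eqref{eq:split}, $f(\widetilde y)\le\mu\Psi(X)+|N|^2/2$. Therefore
\[
h(\widetilde y)\le\E f(\widetilde y)+\log\int e^{-f}\le\theta K+\kappa K+\frac k2\log(2\pi e\theta^2).
\]
The last term is $h(\widetilde y|X)$, which proves \eqref{eq:side}. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor:high}}\label{app:high}
As ${\rm snr}\to\infty$, the functions $L_\pm$ increase to the same limit, namely their value at $\tau_\pm=1$. They are lower semicontinuous on the compact feasible set of \eqref{eq:prog}, so their minima converge as well. Theorem~\ref{thm:main} then gives part 1).

Put $K_0=M^2|\Lambda-\Lambda|$. We have $\ell_\tau(0)=\frac12\log(1+\rho)+O(1)$. Hence $L^\star_\pm(0)=\frac{K_0}{2T}\log{\rm snr}+O(1)$, while $R_{\max}=M\log{\rm snr}+O(1)$. Here and below, $O(1)$ may depend on everything except the SNR. This gives part 2).

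For the last statement, the converse follows in the same way from Lemma~\ref{lem:conv}, which needs only $2K<n$. For achievability, consider the pulse trains
\[
x_i(t)=\sqrt{T_1}\;1\{t\equiv(i-1)(2a-1)\bmod T_1\}.
\]
The vectors $S_\lambda x_i$, for $\lambda\in\cD$ and $1\le i\le M$, are orthogonal and have squared norm $T$. Thus $Q(x)=0$, and $|Gx|=|G|$ for all $G\in\cH$. In particular, the gradients $2A_jx$ of the $q_j$ are linearly independent over $\mathbb R$.

Near $x$, the set on which all sidelobes on $\Lambda-\Lambda$ vanish is therefore a manifold of real dimension $2n-K_0$. It is a graph over its tangent space. Choose $X$ on this manifold so that its tangential component is uniform on a small ball. Then $|X|^2=n$ and $\epsilon=\epsilon_{\min}$. Projecting the output on the tangent space gives
\[
I(X;\sqrt\rho X+Z)\ge(n-K_0/2)\log(1+\rho)-O(1).
\]
Hence $D_\tau(X)\le\frac{K_0}2\log(1+\rho)+O(1)$, and Proposition~\ref{prop:rate} completes the proof. \hfill$\blacksquare$

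\begin{thebibliography}{99}
\bibitem{akwc} M. Ahmadipour, M. Kobayashi, M. Wigger, and G. Caire, ``An information-theoretic approach to joint sensing and communication,'' arXiv:2107.14264.
\bibitem{xiong} Y. Xiong, F. Liu, Y. Cui, W. Yuan, T. X. Han, and G. Caire, ``On the fundamental tradeoff of integrated sensing and communications under Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2204.06938.
\bibitem{mc} R. Miller and C. Chang, ``A modified Cram\'er--Rao bound and its applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{wwc} Z.-J. Wang, X. Wang, and G. Caire, ``On Pareto-optimal estimation-information performance limits of MIMO integrated sensing and communications systems,'' arXiv:2501.01053.
\bibitem{wang} Z.-J. Wang, ``On Pareto-optimal input distributions for integrated sensing and communications,'' arXiv:2611.27022.
\bibitem{du} Y. Du, Z. Lu, X. Shen, H. Zhao, and Y. Shen, ``Sensing-constrained diversity-multiplexing tradeoff in MIMO ISAC: A geometric approach,'' arXiv:2605.01889.
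\bibitem{khan} A. Khan, ``The CRB--rate region of MIMO integrated sensing and communication: Exact structure and second-order asymptotics in the coherence length,'' arXiv:2612.27528.
\bibitem{ph} R. Price and E. Hofstetter, ``Bounds on the volume and height distributions of the ambiguity function,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, 1965.
\bibitem{ye} Z. Ye, Z. Zhou, P. Fan, Z. Liu, X. Lei, and X. Tang, ``Low ambiguity zone: Theoretical bounds and Doppler-resilient sequence design in integrated sensing and communication systems,'' arXiv:2202.04793.
\bibitem{kp} W. Kozek and G. E. Pfander, ``Identification of operators with bandlimited symbols,'' \emph{SIAM J. Math. Anal.}, vol.~37, 2005.
\bibitem{ofdm} F. Liu \emph{et al.}, ``CP-OFDM achieves the lowest average ranging sidelobe under QAM/PSK constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.
\bibitem{aper} Y. Xiong, F. Liu, Y.-F. Liu, S. Jin, and J. Zhang, ``On the optimality of OFDM for aperiodic ranging,'' arXiv:2610.02843.
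\bibitem{yjc} G. Y{\i}lmaz, H. Joudeh, and G. Caire, ``A superposition signaling scheme for integrated sensing and communication,'' arXiv:2607.12549.
\bibitem{acfk} W. Zhao, Y. Xiong, F. Liu, S. Li, S. Jin, and J. Zhang, ``Auto-correlation function keying,'' arXiv:2606.17970.
\bibitem{rv} M. Rudelson and R. Vershynin, ``Small ball probabilities for linear images of high-dimensional distributions,'' \emph{Int. Math. Res. Not.}, 2015.
\bibitem{barthe} F. Barthe, ``On a reverse form of the Brascamp--Lieb inequality,'' \emph{Invent. Math.}, vol.~134, 1998.
\bibitem{br} A. Barvinok and M. Rudelson, ``When a system of real quadratic equations has a solution,'' arXiv:2106.08119.
\bibitem{moser} J. Moser, ``On the volume elements on a manifold,'' \emph{Trans. Amer. Math. Soc.}, vol.~120, 1965.
\bibitem{sidak} Z. \v{S}id\'ak, ``Rectangular confidence regions for the means of multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.}, vol.~62, 1967.
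\bibitem{bl} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol.~22, 1976.
\bibitem{akm} S. Artstein-Avidan, B. Klartag, and V. Milman, ``The Santal\'o point of a function, and a functional form of the Santal\'o inequality,'' \emph{Mathematika}, vol.~51, 2004.
\bibitem{as} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.
\bibitem{bgl} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\end{thebibliography}
\end{document}
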